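\documentclass[oneside,10pt]{amsart}
\usepackage[letterpaper,left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title{The optimal degree of an Azumaya algebra with the prime divisors of its period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antieau and Williams proved that a Brauer class on a connected locally ringed topos has a representative whose degree has the same prime divisors as the period. We determine the least such degree that can be guaranteed in terms of the period and the degree $n$ of one given representative. It is at most $nC^n$ for a constant $C=3.305\ldots$, and no smaller base suffices. On CW complexes the optimal base is $2$.
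\end{abstract}
\maketitle

\section{Introduction}

A central simple algebra of degree $n$ over a field is Brauer equivalent to a division algebra. The degree of the division algebra divides $n$, and its prime divisors are those of the period, the order of the class in the Brauer group. Unwanted primes can therefore be removed from the degree at no cost. Over a more general base the degree may have to grow. For instance, there is an Azumaya algebra of degree $6$ and period $2$ on a smooth affine complex variety that is equivalent to no algebra of degree $2$, \cite{AWmax}.

Antieau and Williams showed in \cite[Theorem 6]{AW} that the unwanted primes can nonetheless be removed on any connected locally ringed topos. Write $\Supp N$ for the set of primes dividing $N$. From an algebra of degree $n$ and period $m$, they construct an equivalent algebra of a degree $N$ that depends only on $m$ and $n$ and satisfies $\Supp N=\Supp m$. They suspect their bound to be very inefficient, and illustrate this with $m=3$ and $n=60$, where they obtain $N=3^{15}$. Three questions arise:
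\begin{enumerate}
\item\label{q1} what is the least $N$ that works on every topos?
\item\label{q2} how fast does it grow with $n$?
\item\label{q3} can one do better on topological spaces?
\end{enumerate}

The construction in \cite{AW} uses tensor powers of exterior powers, and its output can be superexponential in $n$. If $n=2^{s+1}+2$ and $m=n/2$, then any choice of its parameters gives $N\ge\binom n2^{(n-2)/4}$. The sequel \cite{AWprime} brings in general Schur functors, and symmetric powers in particular, to prove prime decomposition for the index, but does not attempt to minimize degrees. Period--index bounds such as those of \cite{AWtop,CG} involve the dimension of the base and control only the greatest common divisor of the degrees. I know of no earlier exponential upper bound for $N$, nor of an exponential lower bound.

This paper answers the three questions. Throughout, $m>1$ is a divisor of $n$. Call a prime $p$ \textit{unwanted} if it divides $n$ but not $m$. For such a prime, let $q_p$ be the largest power of $p$ dividing $n$, and let $k_p$ be the least positive multiple of $q_p$ that is congruent to $\pm1$ modulo $m$. Put $q=\max q_p$ and $k=\max k_p$, with $q=k=1$ if no prime is unwanted. Then $q\le k\le n/2$.

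Let $\Sigma(m,n)$ be the set of dimensions of nonzero rational representations of $\GL_n(\CC)$ on which every scalar $\zeta\in\mu_m$ acts as $\zeta$. Let $N(m,n)$ be the least $N\in\Sigma(m,n)$ with $\Supp N=\Supp m$. The main theorem, Theorem \ref{th:main}, says that $N(m,n)$ is the exact answer to \eqref{q1}, and that it is attained on a scheme of finite type over $\CC$. For \eqref{q2}, it gives
\[
\binom nk\le N(m,n)\le 4^kn\binom nk,\qquad N(m,n)\le nC^n,\qquad \limsup_{n\to\infty}\,\max_m N(m,n)^{1/n}=C,
\]
where $C=3.305\ldots$ is defined by a problem about digits in base $p$. For \eqref{q3}, Theorem \ref{th:top} shows that the optimal bound on CW complexes lies between $\binom nq$ and $n\binom nq$, so that its exponential base is $2$. The lower bound there holds on smooth affine varieties as well. It implies that the degree $3^{15}$ in the example of \cite{AW} is, after all, the least possible.

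Two limitations should be noted. I give a variational formula and three decimals for $C$, but no closed form. Also, the scheme attaining $N(m,n)$ is not separated. For affine schemes, the bounds here are optimal within a factor of $n$ when $m\in\{2,3,4,6\}$, but for unrestricted $m$ they only place the base between $2$ and $C$.

\section{Azumaya Algebras \& Representations}

Let $V$ be the standard representation of $\GL_n$. A representation has \textit{central weight} $w$ if each scalar $z$ acts as $z^w$. The irreducible complex representation of highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\ZZ^n$ has central weight $|\lambda|=\sum\lambda_i$ and dimension
\begin{equation}\label{eq:weyl}
d_\lambda=\prod_{i<j}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big).
\end{equation}
Thus $\Sigma(m,n)$ is the additive semigroup generated by the $d_\lambda$ with $|\lambda|\equiv1\pmod m$. Adding a constant to all the $\lambda_i$ changes neither $d_\lambda$ nor the residue of $|\lambda|$ modulo $n$. The determinant of a representation is a power of $\det$, and evaluating it on scalars gives
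\begin{equation}\label{eq:div}
n\ \text{ divides }\ |\lambda|\,d_\lambda .
\end{equation}

\begin{proposition}\label{pr:upper}
An Azumaya algebra of degree $n$ and period $m$ on a connected locally ringed topos is Brauer equivalent to algebras of all degrees in $\Sigma(m,n)$.
\end{proposition}
\begin{proof}
This combines two constructions of Antieau and Williams. We may take each $\lambda$ to be a partition. By \cite[Section 3]{AWprime}, the Schur module of shape $\lambda$ yields a map $\Hoh^1(\PGL_n)\to\Hoh^1(\PGL_{d_\lambda})$ that multiplies Brauer classes by $|\lambda|$. By \cite[Proposition 4]{AW}, the set of degrees in a Brauer class is closed under addition.
\end{proof}

To show that no other degree can be guaranteed, we use a standard consequence of Lefschetz theory.

\begin{lemma}\label{l:lef}
Let $U$ be an open subvariety of a complex projective space, containing a plane $\Pi$. A vector bundle on $U$ that is trivial on $\Pi$ is trivial.
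\end{lemma}
\begin{proof}
The conormal bundle of $\Pi$ is a sum of copies of $\mathscr O(-1)$, and $\Hoh^1(\Pi,\mathscr O(-i))=0$ for all $i$. A trivialization on $\Pi$ therefore extends to the formal completion along $\Pi$. A formal section of a vector bundle along a positive-dimensional complete intersection in projective space extends to a Zariski neighborhood, \cite[Chapter IV, Section 1]{Ha}. Hence the bundle is trivial on a neighborhood of $\Pi$. Every hypersurface meets $\Pi$, so the complement of this neighborhood has codimension at least $2$, and the trivialization extends to $U$.
\end{proof}

The next proof glues two schemes away from codimension $2$ in order to constrain vector bundles. That device is familiar from \cite{EHKV} and \cite[Section 4]{SV}.

\begin{proposition}\label{pr:scheme}
There is a connected scheme $X$ of finite type over $\CC$ and an Azumaya algebra $\mathscr B$ on $X$, of degree $n$ and period $m$, such that the set of degrees in the class of $\mathscr B$ is exactly $\Sigma(m,n)$.
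\end{proposition}
\begin{proof}
Embed $\Gamma=\GL_n/\mu_m$ in some $\PGL_s$. In the projective space of $s\times(s+2)$ matrices, let $U$ be the locus of rank $s$. Its complement has codimension $3$, so $U$ contains a plane $\Pi$ and $\Hoh^0(U,\mathscr O)=\CC$. The group $\Gamma$ acts freely on $U$. The quotient $\pi:U\to X_0$ is a $\Gamma$--torsor over a homogeneous space of $\GL_{s+2}$, so $X_0$ is quasi-projective. The map $\Pi\to X_0$ is proper with affine fibers, hence finite.

Let $T$ be the total space of $\mathscr O(-1)^{\oplus2}$ on $\Pi$, and let $T'$ be the affine variety of $3\times2$ matrices of rank at most $1$. The natural map $f:T\to T'$ contracts the zero section $\Pi$ to the origin and is an isomorphism elsewhere. By \cite[Th\'eor\`eme 5.4]{Fe}, the pushout $X_1=X_0\amalg_\Pi T$ of a finite map and a closed immersion of quasi-projective varieties is a scheme, and $T\setminus\Pi$ is open in it. It is of finite type by the Artin--Tate lemma. Form $X$ by gluing $T'$ to $X_1$ along the open subsets $T'\setminus\{0\}\cong T\setminus\Pi$.

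The torsor $\pi$ and the $\Gamma$--algebra $\End(V)$ define an Azumaya algebra on $X_0$. The pullback of the torsor to $\Pi$ is canonically trivial. By patching of vector bundles, \cite[Th\'eor\`eme 2.2]{Fe}, the algebra therefore extends to an Azumaya algebra $\mathscr B$ on $X$ that is constant on $T$ and $T'$. In the same way, the $\Gamma$--representation $V^{\otimes m}$ gives a vector bundle with endomorphism algebra $\mathscr B^{\otimes m}$. So the period divides $m$.

Let $\mathscr M$ be any vector bundle on $X$. Its pullback to $T$ agrees with $f^*(\mathscr M|_{T'})$ away from $\Pi$. Since $T$ is smooth and $\Pi$ has codimension $2$, the two bundles are isomorphic. Thus $\pi^*\mathscr M$ is trivial on $\Pi$, and by Lemma \ref{l:lef} it is trivial on $U$. Consequently $M=\Hoh^0(U,\pi^*\mathscr M)$ is a representation of $\Gamma$ whose dimension is the rank of $\mathscr M$.

Now suppose $\mathscr A$ has degree $N$ and is equivalent to $\mathscr B^{\otimes r}$. Then $\mathscr B^{\otimes r}\otimes\mathscr A^{\mathrm{op}}\cong\End(\mathscr M)$ for some $\mathscr M$ of rank $n^rN$. The space $M$ is a $\Gamma$--equivariant module over $\End(V^{\otimes r})$. Therefore
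\[ \Hom_{\End(V^{\otimes r})}(M,V^{\otimes r}) \]
is an $N$--dimensional representation of $\GL_n$ on which $\zeta\in\mu_m$ acts as $\zeta^r$. Taking $r=1$ gives $N\in\Sigma(m,n)$. Taking $N=1$ gives $m\mid r$, because $\det$ is trivial on $\mu_m$. So the period is $m$, and Proposition \ref{pr:upper} finishes the proof.
\end{proof}

Write $n=n_0n_1$, where $n_1$ is the product of the $q_p$. Then $\Supp n_0=\Supp m$.

\begin{lemma}\label{l:semi}
Let $D\ge n$. Suppose an additive semigroup of positive integers contains $n$ and, for each unwanted prime $p$, a multiple of $n_0$ that is prime to $p$ and at most $D$. Then it contains an integer $N\le nD$ with $\Supp N=\Supp m$.
\end{lemma}
\begin{proof}
The given elements generate the group $n_0\ZZ/n\ZZ$, of order $n_1$, so each element of that group is a sum of fewer than $n_1$ of them. Adding copies of $n$, we obtain every multiple of $n_0$ that is at least $n_1D$. Choose a prime $\ell\mid m$. Some integer $n_0\ell^i$ lies in $[n_1D,\ell n_1D)$, and $\ell n_1\le n$.
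\end{proof}

For an unwanted prime $p$, let $D_p$ be the least $d_\lambda$ prime to $p$ with $|\lambda|\equiv1\pmod m$. Proposition \ref{pr:Dp} below shows that there is one. Let $D$ be the maximum of $n$ and the $D_p$. Every element of $\Sigma(m,n)$ is at least $n$, and an element prime to $p$ has a summand $d_\lambda$ prime to $p$. Together with \eqref{eq:div} and Lemma \ref{l:semi}, this gives
\begin{equation}\label{eq:sandwich}
D\le N(m,n)\le nD .
\end{equation}

\section{Representations of Dimension Prime to $p$}

We first show that, up to a subexponential factor, no representation does better than a tensor product of exterior and symmetric powers.

\begin{proposition}\label{pr:structure}
Fix $K>0$. Let $p$ be a prime, and suppose $p\nmid d_\lambda$ and $d_\lambda\le e^{Kn}$. There is a tensor product $W$ of $o(\sqrt n)$ representations of the forms $\Lambda^yV$, $\Sym^zV$ and $\Sym^zV^*$, with $z=O(n)$, such that
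\[ p\nmid\dim W,\qquad \dim W\le d_\lambda e^{o(n)}, \]
and the central weight of $W$ is congruent to $|\lambda|$ modulo $n$. The estimates are uniform in $p$ and $\lambda$.
\end{proposition}
\begin{proof}
Normalize $\lambda$ so that $\lambda_c=0$, where $c=\lceil n/2\rceil$, and put $s=\sum_{i<c}\lambda_i$. Every factor in \eqref{eq:weyl} is at least $1$. The factors with $i<c\le j$ give $d_\lambda\ge(1+s/n)^{n/2}$, so $s=O(n)$. The factors with $i\le c<j$ bound the negative entries in the same way, and $\sum|\lambda_i|=O(n)$.

Put $I=\{0,\dots,n-1\}$, $J=\{\lambda_i+n-i\}$, $A=J\setminus I$ and $B=I\setminus J$. Let $A_+$, $B_+$ be the parts of $A$, $B$ above $n-c$, and $A_-$, $B_-$ the parts below. Both $I$ and $J$ contain $n-c$ and have $c-1$ larger elements. Hence $A_\pm$ and $B_\pm$ have the same cardinality $t_\pm$, and $\sum_{A_+}x-\sum_{B_+}h=s$.

We claim that $t_\pm=o(\sqrt n)$. The number $t=t_+$ counts the $i$ with $\lambda_i\ge i$, so $\lambda_t\ge t$ and $t^2\le s$. For $j\ge2s/t$ we have $\lambda_j\le s/j\le t/2$. Therefore
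\[ \log d_\lambda\ge t\sum_{2s/t\le j\le n}\log\Big(1+\frac t{2j}\Big)\ge\frac{t^2}4\sum_{2s/t\le j\le n}\frac1j . \]
If $t\ge\epsilon\sqrt n$ for a fixed $\epsilon>0$, the right side grows like $n\log n$, which is impossible for large $n$. The argument for $t_-$ is symmetric.

Let $\Delta$ denote the product of the positive differences between elements of a set. Put $\omega(x)=\prod_{i\in I}(x-i)$. For $h\in I$, the Lagrange polynomial $L_h(x)=\omega(x)/(\omega'(h)(x-h))$ takes integer values on $\ZZ$. By \eqref{eq:weyl},
\[ d_\lambda=\frac{\Delta(J)}{\Delta(I)}=\big|\det(L_h(x))_{x\in J,\,h\in I}\big|=\big|\det(L_h(x))_{x\in A,\,h\in B}\big| . \]
This is a form of Giambelli's formula. Some term in the expansion of the last determinant is prime to $p$. By Cauchy's determinant identity, every term has absolute value at most $Rd_\lambda$, where
\[ R=\frac{\prod_{x\in A,\,h\in B}|x-h|}{\Delta(A)\Delta(B)} . \]

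Write $R=R_+R_-R_0$, where $R_\pm$ is the same expression formed from $A_\pm$ and $B_\pm$. Suppose $t=t_+>0$. The $t^2$ factors in the numerator of $R_+$ have mean $s/t$, while $\Delta(A_+)$ and $\Delta(B_+)$ are at least $\prod_{i<t}i!$. Hence
\[ \log R_+\le t^2\log(s/t^2)+O(t^2)=o(n), \]
and likewise for $R_-$. The numerator of $R_0$ has $2t_+t_-$ factors, each $O(n)$, and its denominator has equally many. A factor of the denominator is less than $n/4$ only if it is the difference of two elements of $B$ within $n/4$ of $n-c$. There are $O(1)$ such elements, because $\sum_{B_+}(n-h)$ and $\sum_{B_-}h$ are $O(n)$. So $\log R_0\le O(t_+t_-+\log n)$, and $R\le e^{o(n)}$.

It now suffices to replace each factor $L_h(x)$ of the chosen term by a product of an exterior and a symmetric power. This product should have central weight $x-h$ modulo $n$, and its dimension should be prime to $p$ and at most $2|L_h(x)|$. Reflecting $I$ and dualizing, we may suppose $x\ge n$; here $(\Lambda^yV)^*$ may be replaced by $\Lambda^{n-y}V$. Put $j=x-h$, and set
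\[ e_y=\frac{(n+j-y)!}{j\,(j-y)!\,(n-y)!\,(y-1)!}\qquad(1\le y\le\min(j,n)), \]
with $e_y=0$ otherwise. Then $|L_h(x)|=e_{n-h}$, and
\[ e_y+e_{y+1}=\dim\big(\Lambda^yV\otimes\Sym^{j-y}V\big)\qquad(0\le y\le\min(j,n)). \]
The ratio $e_{y+1}/e_y=(j-y)(n-y)/(y(n+j-y))$ decreases with $y$, so the sequence is unimodal. If $n-h$ lies on its increasing side, take the least $y$ with $p\nmid e_y$ and use $e_{y-1}+e_y$. Otherwise take the greatest such $y$ and use $e_y+e_{y+1}$. In either case the sum is prime to $p$ and at most $2e_{n-h}$.
\end{proof}

The dimensions of exterior and symmetric powers are measured by the concave functions
\[ H(x)=-x\log x-(1-x)\log(1-x),\qquad G(x)=(1+x)\log(1+x)-x\log x, \]
where logarithms are natural. We have $H\le G$ on $[0,1]$, and
\begin{equation}\label{eq:entropy}
\log\binom ny\le nH(y/n),\qquad \log\binom{n+z-1}z\le nG(z/n).
\end{equation}
For $z=O(n)$, both are equalities up to $O(\log n)$, by Stirling's formula.

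Let $a=\sum a_ip^i$ be a positive element of $\ZZ[1/p]$, written in its terminating base-$p$ expansion. Let $Y(a)$ be the set of numbers $\sum y_ip^i$ with digits $0\le y_i\le a_i$. Let $Z(a)$ be the set of real numbers $\sum z_ip^i$ with digits $0\le z_i\le p-1-a_i$; these expansions need not terminate. An \textit{expression} for a number $j$ is a congruence
\[ j\equiv\sum\pm y+\sum\pm z\pmod{a\ZZ} \]
with finitely many terms $y\in Y(a)$ and $z\in Z(a)$. Its \textit{cost} is $\sum H(y/a)+\sum G(z/a)$. Let $F_p(a,j)$ be the infimum of the costs. It is unchanged if $a$ and $j$ are both multiplied by $p$. Define $C$ by
\begin{equation}\label{eq:C}
\log C=\sup\{F_p(a,j)\ :\ p\text{ prime},\ a,j\in\ZZ,\ a>0,\ p\nmid a\}.
\end{equation}

Any nonnegative $r\in\ZZ[1/p]$ can be written as $y+z$ with $y\in Y(a)$ and $z\in Z(a)$, by sharing each digit of $r$ between $y$ and $z$. Call this a \textit{splitting} of $r$. Its cost is at most $2G(r/2a)$. In particular, $C$ is finite.

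\begin{lemma}\label{l:int}
Let $a$ be a positive integer prime to $p$. Then $Y(a)$ consists of the integers $y$ with $p\nmid\binom ay$, and $Z(a)$ is the union of the intervals $[z_0,z_0+1]$ for integers $z_0\ge0$ with $p\nmid\binom{a+z_0}{z_0}$. Every integer $z\in Z(a)$ satisfies $p\nmid\binom{a+z-1}z$. If $j\in\ZZ$, then $F_p(a,j)$ is attained by an expression with integer terms.
\end{lemma}
\begin{proof}
The descriptions of $Y(a)$ and $Z(a)$ follow from Kummer's theorem: $p\nmid\binom{u+v}u$ if and only if adding $u$ and $v$ in base $p$ involves no carry. For $z\in\{z_0,z_0+1\}$, the integer $\binom{a+z-1}z$ divides $a\binom{a+z_0}{z_0}$.

Given an expression for $j$, let each term $z$ vary in a unit interval of the above kind, keeping the integer $\sum\pm z$ fixed. The cost is concave on this polytope, whose vertices are integral. So integer expressions suffice, and they have only finitely many costs below any given bound.
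\end{proof}

\begin{proposition}\label{pr:Dp}
For every unwanted prime $p$,
\[ \binom n{k_p}\le D_p\le4^{k_p}\binom n{k_p}\qquad\text{and}\qquad D_p\le C^n . \]
For every $C'<C$, there are $m$, $n$ and $p$, with $n$ arbitrarily large, such that $D_p>C'^{\,n}$.
\end{proposition}
\begin{proof}
Suppose $p\nmid d_\lambda$ and $|\lambda|\equiv1\pmod m$. We may assume $r=|\lambda|$ lies between $0$ and $n$. By \eqref{eq:div}, $q_p$ divides $r$, so both $r$ and $n-r$ are at least $k_p$. The weight $(1^r,0^{n-r})$ is dominated by $\lambda$, so all its permutations occur in the representation. Hence $d_\lambda\ge\binom nr\ge\binom n{k_p}$.

Put $a=n/q_p$ and $j=k_p/q_p$. Given an integer expression for $j$, form the tensor product of the representations $\Lambda^{q_py}V$ and $\Sym^{q_pz}V$, dualized according to the signs. Its dimension is prime to $p$, by Lemma \ref{l:int} and Kummer's theorem. Its central weight is $k_p$ modulo $n$. Either it or its dual therefore has an irreducible constituent of dimension prime to $p$ and central weight $1$ modulo $m$. An optimal expression gives $D_p\le C^n$, by \eqref{eq:entropy}. A splitting of $j$ gives
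\[ D_p\le\dim\Sym^{k_p}(V\oplus V)=\binom{2n+k_p-1}{k_p}\le4^{k_p}\binom n{k_p}, \]
where the last step uses $k_p\le n/2$.

For the final assertion, fix $p$, $a$ and $j$ as in \eqref{eq:C}, and let $u$ tend to infinity through powers of $p$. Choose an integer $i$ prime to $p$ with $|i-uj/a|\le1$, and then $0<b<u$ with $bi\equiv-1\pmod u$. Set
\[ m=au^5+b,\qquad n=um=au^6+ub . \]
Then $p$ is unwanted and $q_p=u$. Let $\lambda$ attain $D_p$. By \eqref{eq:div} and the Chinese remainder theorem, $|\lambda|\equiv1+im\pmod n$. Note that $(1+im)/n\to j/a$.

Since $D_p\le C^n$, Proposition \ref{pr:structure} provides a product $W$ with $o(u^3)$ factors. By Kummer's theorem, a factor $\Lambda^y$ has $\bar y=\lfloor y/u^6\rfloor\in Y(a)$ and $y-\bar yu^6<u^2$, and a factor $\Sym^z$ has $\bar z=z/u^6\in Z(a)$. Moreover
\[ \bar y/a=y/n+O(u^{-4}),\qquad\bar z/a=z/n+O(u^{-4}). \]
The terms $\bar y$ and $\bar z$, with their signs, thus form an expression for $j+o(1)$. On bounded intervals, $H$ and $G$ have modulus of continuity $O(\delta\log(1/\delta))$. So the cost of this expression is $n^{-1}\log\dim W+o(1)$. As $[0,1]\subset Z(a)$, one more term, of cost $o(1)$, makes it an expression for $j$. We conclude that $F_p(a,j)\le n^{-1}\log D_p+o(1)$.
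\end{proof}

\section{The Value of the Constant}

The two lemmas of this section are elementary. Their numerical input consists of values of $H$, $G$ and their derivatives at the rational points named. We use repeatedly that a concave function lies below its tangents.

\begin{lemma}\label{l:Cupper}
We have $\log C\le1.1957$. In particular, $C<3.306$.
\end{lemma}
\begin{proof}
Suppose $F_p(a,j)>c=1.1957$, where we may take $0\le j\le a/2$. Every splitting $j=y+z$ then costs more than $c$. The tangent bounds $H(x)\le\log\frac54+x\log4$ and $G(x)\le\log\frac43+x\log4$ give $j>0.494a$. The concave function $H(x)+G(\frac12-x)$ is less than $1.1953$ at $0.15$, greater than $1.2$ at $0.2$, and less than $1.19566$ at $0.232$. Hence every splitting of $j$ satisfies
\begin{equation}\label{eq:window}
0.15a<y<0.232a<j/2,\qquad z<0.35a .
\end{equation}
Call a number \textit{negligible} if it lies in $[0,a/2-j]$. A splitting of such a number costs at most $2G(0.003)<0.041$.

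Rescale so that $1\le a<p$. If $j\ge1$, some splitting has $y\ge\lfloor j\rfloor>j/2$, so $j<1$. If $a\ge2$, then $1\in Y(a)$ and $1-j$ is negligible, which gives a cost below $\log2+0.041$. So $a<2$.

Rescale again so that $\lfloor a\rfloor=p+b$ with $0\le b<p$; now $j<p$. If $b\ge1$, then $j>1$ and some splitting has $y\ge\min(b,\lfloor j\rfloor)$. By \eqref{eq:window}, the minimum is $b$, and $b<a/4<(p+b+1)/4$. Thus $3b\le p$ in all cases.

\smallskip
\textit{Suppose $p\ge5$.} Then $3b<p$, so $j<p-b$ and some splitting has $y\le j-\lfloor j\rfloor$. By \eqref{eq:window}, the fractional part of $j$ exceeds $0.15a$. This forces $p=5$, $a<20/3$ and $2+0.15a<j<3$. As $j\le a/2$, we get $a>40/7$. Since $3\in Z(a)$, the identity $j=3-(3-j)$ gives an expression of cost at most $G(0.525)+2G(0.0125)<1.12$, a contradiction.

\smallskip
\textit{Suppose $p=2$.} Then $2\le a<3$. In a splitting of $j$ we have $y\le a-2$, so $a>2.3$ and $j>1$. The units digit of $j$ belongs to $z$. Hence $1\le z<0.35a$, so that $a>20/7$, and $y<\frac12$. Now $\frac12$ and $y+\frac12$ lie in $Y(a)$, and $z-1$ lies in $Z(a)$. The expression $j=(y+\frac12)+\frac12+(z-1)$ costs at most $H(\frac13)+H(0.175)+G(\frac1{60})<1.186$, a contradiction.

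\smallskip
\textit{Suppose $p=3$.} Rescale so that $9\le a<15$. We first exclude every $a$ outside $[13,14)$.

If $a<11$, then $y\le a-9$ forces $a>10.5$, so $\lfloor a\rfloor=101_3$ and $\lfloor j\rfloor=12_3$. Then $z\ge4$, contrary to \eqref{eq:window}.

If $11\le a<12$, then $6\in Z(a)$. Put $r=6-(a-j)$, so that $j\equiv r-6\pmod{a\ZZ}$. If $r\le0$, then $-r$ is negligible, and the cost is at most $G(\frac6{11})+0.041<1.05$. Otherwise split $r=y+z$ and put $x=y/a$. Since $y\le a-11$ and $r\le6-a/2$, we have $6/a\le\frac6{11}(1-x)$ and $z/a\le\frac1{22}-\frac{17}{11}x$. Taking tangents, the cost is at most
\[ G(\tfrac6{11})+G(\tfrac1{22})+H(x)-\beta x,\qquad\beta=\tfrac6{11}\log\tfrac{17}6+\tfrac{17}{11}\log23>5.41 . \]
As $H(x)-\beta x\le\log(1+e^{-\beta})$, this is less than $1.1904+0.0045<c$.

If $a\ge12$, consider the splitting of $j$ in which $y$ is largest. It has $y\ge3$, so $a>12.93$ and $j>6.38$. If $a<13$, it has $y\ge3+\frac13$. If $a\ge14$ and $j\ge7$, it has $y\ge4$. Both contradict \eqref{eq:window}. If $a\ge14$ and $j<7$, then $j=4+3-(7-j)$ with $7-j$ negligible, at a cost of at most $2H(\frac14)+0.041<1.17$.

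So $a=13+\eta$ with $0\le\eta<1$. Put $t=a/2-j$. We bound the cost of the same splitting by the tangents at $\frac3{13}$ and $\frac7{26}$. Using $y\ge3$ and $H(\frac3{13})+G(\frac7{26})<1.196084$, we get
\[ c<1.196084+\Big(\log\frac{33}7-\log\frac{10}3\Big)\frac{3\eta}{13a}-\frac ta\log\frac{33}7, \]
whence $t<0.0033+0.052\eta$.

Suppose $\eta\ge2/81$, and let its leading digit $e\in\{1,2\}$ have place value $w$. Then $w\ge1/81$, and $w\ge1/27$ if $e=1$. Since $\eta<3w$, we have $t<w/2$. Modulo $3w$, the number $j$ is congruent to $(3w+\eta)/2-t$, which lies in $[ew,3w)$. Hence $y\ge3+ew$, and
\[ \frac ya>\frac{3+ew}{13+(e+1)w}\ge\min\Big(\frac{82}{353},\frac{245}{1056}\Big)>0.232, \]
a contradiction. Therefore $\eta<2/81$ and $t<1/162$.

Multiply $a$ and $j$ by $81$. Now $\lfloor a\rfloor$ is $1053=1110000_3$ or $1054$, and $r=j-403$ lies in $(123,124.5)$. The integers $403=112221_3$, $123=11120_3$ and $124=11121_3$ satisfy the digit conditions defining $Z(a)$. Take the tangents to $G$ at $x_1=403/1055$ and $x_2=\frac12-x_1$. Since $403/a\ge x_1$ and $G'(x_1)<G'(x_2)$, they give
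\[ G\Big(\frac{403}a\Big)+G\Big(\frac{r+\delta}a\Big)<1.1917+\gamma\frac\delta a,\qquad\gamma=G'(x_2)=2.2485\ldots, \]
for $|\delta|\le1$. If $123\frac23\le r<124$, write $j=403+124-\delta$ and split $\delta\le\frac13$. The cost exceeds $1.1917$ by at most $\gamma\delta/a+2G(\delta/2a)<0.0039$. Otherwise $r$ has a splitting $y+z$ with $y\le\frac23$. Taking $\delta=-y$, we see that the cost of $j=403+z+y$ exceeds $1.1917$ by at most $H(y/a)-\gamma y/a<0.0039$. In both cases the cost is below $c$, the final contradiction.
\end{proof}

\begin{lemma}\label{l:Clower}
We have $F_3(3166,1583)>1.19545$. In particular, $C>3.305$.
\end{lemma}
\begin{proof}
Put $a=3166=11100021_3$, $j=a/2$, $h(s)=H(s/a)$ and $g(s)=G(s/a)$. The following values are rounded down.
\[
\begin{array}{c|cccccccccc}
s&1&4&111&125&250&479&604&729&736&972\\\hline
h(s)&.00286&.00969&.1519&.1662&.2762&.4249&.4873&.5395&.54224&.6166
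\end{array}
\]
\[
\begin{array}{c|ccccccc}
s&250&371&376&729&847&1208&2187\\\hline
g(s)&.2824&.37503&.37858&.5930&.65323&.81415&1.14
\end{array}
\]
By Lemma \ref{l:int}, it suffices to consider integer expressions. Replacing $y$ by $a-y$ and changing its sign if necessary, we may assume
\[ y\in[0,250]\cup[729,736]\cup[972,979]. \]
Each $z$ lies in $[0,479]\cup[729,1208]\cup[2187,\infty)$ and is $0$, $1$ or $2$ modulo $9$.

If some of the terms have signed sum at distance $e$ from $j+a\ZZ$, then the remaining terms have total size at least $e$. They cost at least $h(e)$, since $h(\min(s,a/2))$ is nondecreasing and subadditive. A term $z\ge2187$ therefore forces a cost of at least $\min\{g(a),g(2187)+h(604)\}>1.38$. Assume there is no such term.

Call a term \textit{large} if it is at least $729$, and \textit{small} otherwise. A small term $s$ costs at least $2.8s/a$, and at least $3.49s/a$ if $s\le250$. By contrast, $g'<1.68/a$ on $[729,\infty)$. With no large terms, or with more than two, the cost is at least $1.4$.

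Suppose there are two large terms. If both are of type $y$, their signed sum is at distance at least $111$ from $j+a\ZZ$, and the cost is at least $2h(729)+h(111)>1.23$. Otherwise let one be $z$ and the other $s$. Together, $z$ and the small terms cost at least $g(\max(729,j-s))$. If $s$ is of type $z$, the total is at least $g(729)+g(854)>1.24$, by concavity. If $s\ge972$ is of type $y$, it is at least $h(972)+g(729)>1.2$. If $s\le736$ is of type $y$, it is at least
\[ h(s)+g(j-s)\ge h(736)+g(847)\ge1.19547 . \]

Suppose the only large term is $y$. If $y\le736$, the cost is at least $h(729)+2.8\cdot847/a>1.28$. Otherwise the small terms total at least $604$, and concavity gives a cost of at least $h(972)+h(479)+h(125)>1.2$.

Suppose finally that the only large term is $z$. Since $-j\equiv j$, we may take its sign to be positive. If no small term exceeds $250$, the cost is at least $g(1208)+3.49\cdot375/a>1.22$. Otherwise there is a term $s$ of type $z$ with $250<s\le479$. If its sign is negative, the cost is at least $g(729)+g(250)+h(604)>1.36$. If its sign is positive, put $e=j-z-s$. As $j\equiv8\pmod9$, either $e\le-1$ or $e\ge4$. In the first case, concavity bounds the cost below by
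\[ g(1208)+g(376)+h(1)\ge1.19559 . \]
In the second, the cost is at least the concave function $g(z)+g(s)+h(e)$. The point $(z,s,e)$ lies in the quadrilateral with vertices $(1208,371,4)$, $(1208,250,125)$, $(729,850,4)$ and $(729,250,604)$, and the function exceeds $1.198$ at each vertex.
\end{proof}

\section{Period \& Degree}

We can now answer questions \eqref{q1} and \eqref{q2}.

\begin{theorem}\label{th:main}
Let $m>1$ divide $n$. On a connected locally ringed topos, every Azumaya algebra of degree $n$ and period $m$ is Brauer equivalent to one of degree $N(m,n)$, an integer with the same prime divisors as $m$. There is such an algebra on a connected scheme of finite type over $\CC$ for which no smaller degree with these prime divisors occurs. Moreover,
\[ \binom nk\le N(m,n)\le\min\Big\{4^kn\binom nk,\ nC^n\Big\}, \]
and
\[ \limsup_{n\to\infty}\ \max_{1<m\mid n}N(m,n)^{1/n}=C,\qquad3.305<C<3.306 . \]
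\end{theorem}
\begin{proof}
The first two assertions follow from Propositions \ref{pr:upper} and \ref{pr:scheme}. The estimates follow from \eqref{eq:sandwich} and Proposition \ref{pr:Dp}, and the bounds on $C$ are Lemmas \ref{l:Cupper} and \ref{l:Clower}.
\end{proof}

On CW complexes, ringed by continuous complex-valued functions, there are operations that do not come from representations. They lower the bound. In the proof that no further substantial gain is possible, we use Totaro's approximations to classifying spaces, \cite{To}, as was done in \cite{AWmax}. The recovery of weights from Steenrod operations is in the spirit of Adams and Mahmud, \cite{AM}.

\begin{theorem}\label{th:top}
On a connected CW complex, every Azumaya algebra of degree $n$ and period $m>1$ is Brauer equivalent to one of a degree $N\le n\binom nq$ with $\Supp N=\Supp m$.

Conversely, there is a smooth connected affine complex variety $X$ with an Azumaya algebra $\mathscr B$ of degree $n$, having period $m$ on both $X$ and $X(\CC)$, with the following property. If an algebraic or topological representative of its class has degree $N$ and $\Supp N=\Supp m$, then $N\ge\binom nq$.
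\end{theorem}
\begin{proof}
For $r$ prime to $n!$, there is an unstable Adams operation $\psi^r:BPU_n\to BPU_n$, which extends the $r$-th power map on the classifying space of a maximal torus. This is due to Sullivan and Wilkerson; see \cite{Wi,JMO}. The fundamental group of the torus surjects onto that of $PU_n$. So $\psi^r$ multiplies $\pi_2(BPU_n)=\ZZ/n$ by $r$, and hence also $\Hoh^3(BPU_n;\ZZ)$. Composition with $\psi^r$ therefore multiplies the Brauer class of a degree-$n$ algebra by $r$.

For an unwanted prime $p$, choose $r$ prime to $n!$ with $rq_p\equiv1\pmod m$. Applying $\psi^r$ and then $\Lambda^{q_p}$ gives a representative of the original class of degree $\binom n{q_p}$. This number is prime to $p$, and it is divisible by $n_0$, by \eqref{eq:div}. Lemma \ref{l:semi} now gives the upper bound.

For the converse, choose a prime $\ell\mid m$, put $d=\ell\binom nq$, and embed $\Gamma=\GL_n/\mu_m$ in some $\GL_s$. Let
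\[ P=\GL_{s+d}/\GL_d,\qquad X=\GL_{s+d}/(\Gamma\times\GL_d). \]
Then $X$ is smooth, connected and affine, $\pi:P\to X$ is a $\Gamma$--torsor, and the Stiefel variety $P(\CC)$ is $2d$--connected. Let $\mathscr B$ be the algebra associated to $\End(V)$. Its period divides $m$, since $V^{\otimes m}$ is a representation of $\Gamma$.

Suppose a topological algebra $\mathscr A$ of degree $N$ is equivalent to $\mathscr B^{\otimes r}$, and write $\mathscr B^{\otimes r}\otimes\mathscr A^{\mathrm{op}}\cong\End(\mathscr M)$. Then $\mathscr E=\Hom_{\End(V^{\otimes r})}(\pi^*\mathscr M,V^{\otimes r})$ is a $\GL_n$--equivariant bundle of rank $N$ on $P(\CC)$, on which $\zeta\in\mu_m$ acts as $\zeta^r$. In degrees up to $2d$, the equivariant cohomology of $P(\CC)$ is the cohomology of $B\GL_n$. If $N=1$, then $c_1(\mathscr E)$ is thus a multiple of $c_1(\det)$, which vanishes on $B\mu_m$. So $m\mid r$, and the period is $m$.

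Now take $r=1$, and suppose $N\le\binom nq$. The equivariant Chern classes of $\mathscr E$ modulo $\ell$ give a homogeneous polynomial
\[ f=\sum_ic_i(\mathscr E)\,t^{N-i}\in\FF_\ell[x_1,\dots,x_n,t], \]
symmetric in the $x_i$. It is the Euler class of $\mathscr E\boxtimes\mathscr O(1)$, where $t$ generates $\Hoh^2(\CC\mathbb P^\infty;\FF_\ell)$. By the Thom isomorphism, $f$ divides its total Steenrod power. This relation lies in degrees at most $2\ell N\le2d$, so it holds in the polynomial ring. That is, $f$ divides $f(x_1+x_1^\ell,\dots,x_n+x_n^\ell,t+t^\ell)$.

An argument of Serre, \cite{Se}, now shows that $f$ is a product of linear forms over $\FF_\ell$. We recall it. Let $\varphi$ be the Frobenius map. The zero cone of $f$ over $\overline\FF_\ell$ is stable under $v\mapsto v+\mu\varphi v$ for every scalar $\mu$. Suppose it contains the span $W_i$ of $v,\dots,\varphi^{i-1}v$, and that $W_{i+1}\ne W_i$. The closure of $\{w+\mu\varphi w:w\in W_i,\ \mu\in\overline\FF_\ell\}$ is irreducible, lies in $W_{i+1}$ and strictly contains $W_i$. It is therefore $W_{i+1}$. So the cone is a union of Frobenius-stable subspaces, of which there are finitely many, and its components are $\FF_\ell$--rational hyperplanes.

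Hence $f=\prod_v(t+v_1x_1+\dots+v_nx_n)$, where $v$ runs over a permutation-invariant multiset of $N$ vectors in $\FF_\ell^n$. On the central $B\mu_\ell$, each $x_i$ restricts to the same class $x$, and $f$ restricts to $(t+x)^N$. Thus $\sum v_i=1$ for every $v$. Since $\ell\mid n$, no $v$ is constant. The size of each orbit is then a multinomial coefficient divisible by some $\binom ni$ with $0<i<n$. In particular $N\ge n$. If $p$ is unwanted and $p\nmid N$, one of these $\binom ni$ is prime to $p$. Then $q_p\mid i$ by \eqref{eq:div}, and $N\ge\binom n{q_p}$.
\end{proof}

The space $X(\CC)$ has the homotopy type of a finite CW complex. Taking $m=2$ and $n$ twice an odd prime, we see that the optimal exponential base on CW complexes, finite or not, is exactly $2$. If $m\in\{2,3,4,6\}$, then $q_p\equiv\pm1\pmod m$, so that $D_p=\binom n{q_p}$. For these periods $N(m,n)\le n\binom nq$, and smooth affine varieties come within a factor of $n$ of the universal bound.

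Two examples can be settled exactly. For $m=2$ and $n=6$, we have $\binom63=20$ and $32=20+6+6$. So $N(2,6)=32$, and on a suitable smooth affine variety none of the degrees $2$, $4$, $8$ and $16$ occurs. For $m=3$ and $n=60$, the computation in \cite{AW} shows that $3^{15}\in\Sigma(3,60)$. On the other hand,
\[ \binom{60}5=5{,}461{,}512>4{,}782{,}969=3^{14}. \]
Hence $N(3,60)=3^{15}$, and this degree cannot be lowered even for smooth affine complex varieties or for finite CW complexes.

\end{document}
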